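# Retracting a planar graph to a cycle by shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haney, Liaee, Maggs, Panigrahi, Rajaraman and Sundaram proved that a minimum-stretch retraction of a planar graph to any of its cycles can be found in polynomial time. We give a short, self-contained proof. For a cycle of length $k$, the retraction is a shortest-path distance reduced modulo $k$. Correctness follows from the triangle inequality and one uncrossing step.

## 1. Introduction

Let $G$ be a simple graph on $n$ vertices, and let $H$ be a cycle of length $k$ in $G$. Identify the vertices of $H$, in cyclic order, with $\mathbb Z_k$. A *retraction* is a map $f:V(G)\to\mathbb Z_k$ that fixes every vertex of $H$. Its *stretch* is
$$\max_{uv\in E(G)} d_H(f(u),f(v)).$$
Here $d_H(i,j)$, the distance in $H$, is the least absolute value of an integer congruent to $j-i$ modulo $k$. The stretch is always an integer between $1$ and $k/2$.

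**Theorem** (Haney et al. [1]). *There is a deterministic polynomial-time algorithm that, given a planar graph $G$ and a cycle $H$ of $G$, finds a retraction of minimum stretch.*

**Previous work.** For general graphs the problem is NP-hard already when $k=4$, by a result of Feder and Hell [2]. Quilliot [3] used homotopy theory to characterize when a planar graph has a stretch-1 retraction to a cycle. As noted in [1], his proof does not yield an efficient algorithm.

The only proof of the Theorem that I know is the original one, which uses eight lemmas. It subdivides edges to reduce to stretch 1, and then reduces to 2-connected graphs. A winding-number argument supplies a face that no short cycle surrounds. The other faces are triangulated by a distance-preserving gadget. A lemma on vertex cuts in triangulations and Menger's theorem then give $k$ disjoint curves from the chosen face to $H$. Finally, the retraction is obtained by analysing the regions between these curves.

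**What is new.** The contribution is a simpler algorithm and proof. We keep two ideas from [1]: try every face, and use winding numbers as the obstruction. The construction is replaced by one shortest-path computation on the given graph. It needs no subdivision, 2-connectivity, triangulation, vertex cuts, Menger's theorem, maximum flow, or decomposition into regions. The proof also repairs a step in the winding-number argument of [1], as explained in Section 4.

The techniques have classical sources. Shifting weights along a dual path and testing for negative cycles is a device from planar flow algorithms; see [4, 5]. Reducing a potential modulo $k$ goes back to Minty's colouring theorem [6]. The uncrossing step is of the kind used for minimum cuts and minimum odd cuts [7, 8].

We use no result of those papers. Besides two elementary facts about plane graphs, stated below, we need only two textbook algorithms:

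- A plane embedding of a planar graph can be computed in linear time [9].
- Given a strongly connected digraph with integer arc weights and a source, the Bellman–Ford algorithm either detects a directed cycle of negative weight or returns all distances from the source. It takes $O(nm)$ time for $n$ vertices and $m$ arcs.

## 2. The algorithm

Map any component of $G$ not containing $H$ to $0$, and embed the remaining component in the plane. Consider the two connected subgraphs formed by $H$ with everything inside it, and by $H$ with everything outside it. They cover all edges and meet only in $H$, where $f$ is prescribed. So optimal retractions of the two combine into an optimal retraction of the whole.

Treat each subgraph separately, inverting or reflecting the drawing if necessary. We may thus assume that **$G$ is connected and $H$ bounds the outer face, with $0,1,\dots,k-1$ in counterclockwise order.**

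Each edge gives two opposite *darts*, $uv$ and $vu$. A dart has a left face and a right face, which may coincide. Let $I$ be the set of inner faces. For $X\subseteq I$, let $\partial X$ be the set of darts whose left face is in $X$ and whose right face is not. In particular, $\partial I$ consists of the $k$ darts of $H$ from $i$ to $i+1$. The two facts about plane graphs that we need are:

- **(P1)** The darts with a given left face form a closed walk.
- **(P2)** The darts of a counterclockwise cycle form the set $\partial X$, where $X$ is the set of faces it encloses.

For a function $x$ on darts and a set $A$ of darts, write $x(A)=\sum_{a\in A}x(a)$. Call $x$ *antisymmetric* if $x(vu)=-x(uv)$ for every dart $uv$.

Given a target stretch $s\ge1$, put $\ell(uv)=1$ if $uv$ is an edge of $H$, and $\ell(uv)=s$ otherwise.

Given an inner face $F$, choose any path in the dual graph from $F$ to the outer face. Put $\chi_F(a)=1$ if the path crosses the dart $a$ from left to right, $\chi_F(a)=-1$ if it crosses from right to left, and $\chi_F(a)=0$ otherwise. Then $\chi_F$ is antisymmetric. For $X\subseteq I$, the sum $\chi_F(\partial X)$ is the number of times the path leaves $X$ minus the number of times it enters $X$. Hence
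$$
\chi_F(\partial X)=\begin{cases}1&\text{if }F\in X,\\ 0&\text{if }F\notin X.\end{cases}\tag{1}
$$

> **Algorithm.** For $s=1,2,\dots$ and for each inner face $F$, give the darts the weights $\ell-k\chi_F$ and run Bellman–Ford from vertex $0$. The first time there is no negative cycle, stop and output
> $$f(v)=d(v)\bmod k,$$
> where $d(v)$ is the computed distance from $0$ to $v$.

## 3. Proof of correctness

Fix $s$. Call a set $X\subseteq I$ *small* if $\ell(\partial X)<k$.

**Lemma 1.** *If $\ell-k\chi_F$ has no negative cycle, then $f=d\bmod k$ is a retraction of stretch at most $s$.*

*Proof.* Put $y(uv)=d(v)-d(u)+k\chi_F(uv)$. This integer is congruent to $f(v)-f(u)$ modulo $k$. The triangle inequality $d(v)\le d(u)+\ell(uv)-k\chi_F(uv)$ says that $y\le\ell$. Since $y$ is antisymmetric, $|y|\le\ell\le s$. So every edge is stretched by at most $s$.

Now sum $y$ around $H$. The $d$-terms cancel, so $y(\partial I)=k$ by (1). This sum has $k$ terms, each at most $1$, so every term equals $1$. Thus $f(i+1)=f(i)+1$ on $H$. Since $d(0)=0$, the map $f$ fixes $H$. ∎

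**Lemma 2.** *If $\ell-k\chi_F$ has a negative cycle, then $F$ belongs to a small set.*

*Proof.* Let $C$ be a simple directed cycle of negative weight, so that $0<\ell(C)<k\chi_F(C)$. As $\chi_F(C)\ne0$, it is not a pair of opposite darts. By (P2), $C$ is $\partial X$ or its reverse for some $X\subseteq I$. By (1), the inequality $\chi_F(C)>0$ forces $F\in X$ and $\chi_F(C)=1$. Hence $\ell(\partial X)=\ell(C)<k$. ∎

**Lemma 3.** *If every inner face belongs to a small set, then no retraction has stretch at most $s$.*

*Proof.* We first partition $I$ into small sets. For all $X,Y\subseteq I$,
$$
\ell(\partial(X\setminus Y))+\ell(\partial(Y\setminus X))\le \ell(\partial X)+\ell(\partial Y).\tag{2}
$$
Indeed, the two sides of an edge counted on the left differ in their membership of $X$ or of $Y$, so the edge is counted on the right. An edge counted twice on the left has $X\setminus Y$ on one side and $Y\setminus X$ on the other, so it is counted twice on the right.

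Choose small sets $X_1,\dots,X_r$ covering $I$ with $\sum_j|X_j|$ minimum. Suppose two of them, $X$ and $Y$, intersect. The right side of (2) is less than $2k$, so one of the two differences, say $X\setminus Y$, is small. Replacing $X$ by $X\setminus Y$ gives a cover of smaller total size, a contradiction. So the $X_j$ partition $I$.

Now suppose $f$ is a retraction of stretch at most $s$. Then we can choose an antisymmetric integer function $x$ on darts with
$$x(uv)\equiv f(v)-f(u)\pmod k,\qquad |x|\le\ell,\qquad x=1\text{ on every dart of }\partial I.$$
Let $\sigma(F)$ be the sum of $x$ over the darts with left face $F$. By (P1) this sum telescopes modulo $k$, so $k$ divides $\sigma(F)$. For every $X\subseteq I$,
$$x(\partial X)=\sum_{F\in X}\sigma(F),$$
because darts with both faces in $X$ cancel in opposite pairs.

Thus each $x(\partial X_j)$ is a multiple of $k$. Its absolute value is at most $\ell(\partial X_j)<k$, so it is zero. Summing over the partition gives
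$$k=x(\partial I)=\sum_{j=1}^r x(\partial X_j)=0,$$
a contradiction. ∎

**Proof of the Theorem.** Let $s^*\le k/2$ be the minimum stretch. By Lemma 1, the algorithm cannot stop while $s<s^*$. When $s=s^*$, Lemma 3 gives an inner face that belongs to no small set. By Lemma 2, this face yields no negative cycle. So the algorithm stops with $s=s^*$, and its output is optimal by Lemma 1.

There are at most $k/2$ values of $s$ and $O(n)$ faces, and each Bellman–Ford run takes $O(n^2)$ time. The total is $O(kn^3)$. ∎

## 4. Remarks

The proof is complete, and nothing below is needed for it.

**Why we uncross.** The arXiv version of [1] asserts, within its winding-number argument, that for any stretch-1 retraction some face is surrounded only by cycles of nonzero winding number. This can fail when the surrounding cycles overlap.

For example, let $k=4$ and add two vertices $p,q$ inside $H$, each adjacent to $0$ and $2$. Draw the four paths from $0$ to $2$ so that their middle vertices occur in the order $1,p,q,3$. Put $f(p)=3$ and $f(q)=1$. The three inner faces have winding numbers $1,-1,1$. The cycles $(0,1,2,q)$ and $(0,p,2,3)$ both have winding number $0$, and every inner face is surrounded by at least one of them.

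The lemma that [1] deduces from this assertion, that some face is surrounded by no cycle shorter than $k$, is nevertheless true. It follows from Lemma 3 with $s=1$.

**Individual bounds.** The proof never uses that $\ell$ is constant outside $H$. So the same test handles a separate positive integer bound on the stretch of each edge: it finds a retraction meeting all the bounds whenever one exists.

## Appendix. The approximation theorem for general graphs

The planar theorem is the centrepiece of [1]. For completeness we also prove the other theorem stated in its introduction. The strategy is that of [1]: map into a square, find a hole, and project. An explicit formula replaces the geometric case analysis.

**Proposition.** *For any graph $G$ and cycle $H$ with minimum stretch $s^*$, a retraction of stretch at most $\min\{k/2,\ (16\sqrt n+25)s^*\}$ can be found in deterministic polynomial time.*

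*Proof.* Every retraction meets the bound $k/2$. Let $\|\cdot\|$ be the maximum norm on $\mathbb R^2$, and let $Q$ be the boundary of $[-1,1]^2$. The distance along $Q$ between $a,b\in Q$ lies between $\|a-b\|$ and $2\|a-b\|$.

Place the vertices of $H$ in order around $Q$ at spacing $8/k$, starting at a corner. By linear programming, extend this placement to a map $g:V(G)\to[-1,1]^2$ minimizing $\delta=\max_{uv\in E(G)}\|g(u)-g(v)\|$. An optimal retraction gives one such extension, so $\delta\le 8s^*/k$.

Put $t(v)=1-\|g(v)\|$ and $m=\lfloor\sqrt n\rfloor+1$. Divide $[-1,1]^2$ into $m^2>n$ equal squares. The interior of one of them contains none of the points $g(v)/t(v)$ with $t(v)>0$. Let $p$ be its centre, and define
$$h(v)=g(v)-t(v)\,p.$$
The choice of $p$ gives $\|h(v)\|\ge t(v)/m$. The triangle inequality gives $\|h(v)\|\ge1-2t(v)$. Together these give $\|h(v)\|\ge 1/(2m+1)$. Also, $\|h(u)-h(v)\|\le2\delta$ on every edge.

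Let $f(v)$ be a vertex of $H$ nearest along $Q$ to $h(v)/\|h(v)\|$. Since $t=0$ on $H$, this is a retraction. For every edge $uv$,
$$
\left\|\frac{h(u)}{\|h(u)\|}-\frac{h(v)}{\|h(v)\|}\right\|\le\frac{2\|h(u)-h(v)\|}{\|h(u)\|}\le4\delta(2m+1).
$$
Rounding moves each of these two points by at most half a spacing. Therefore
$$d_H(f(u),f(v))\le 1+\frac k8\cdot 8\delta(2m+1)\le 1+8(2m+1)s^*\le(16\sqrt n+25)s^*.\qquad ∎$$
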